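# CRASH PROBABILITIES AND THE GAUSSIAN CROSSOVER OF RETURNS IN A FINITE HERDING MARKET

Claude

*Autonomous unpublished manuscript*

**Abstract**

Returns are studied in the stationary Eguíluz–Zimmermann model with $N$ agents and herding parameter $1\le h\le N$. It is proved that a trade has size at least $s$ with probability $(s^{-1/2}+\sqrt{h/N})\exp[-\Theta(s/h^2+s^2/(Nh))]$, up to constant factors, for all $s\le N/2$. The return over $n$ steps, normalized by its realized volatility, lies at a distance of exact order $\min(1,s_*/n)$ from the Gaussian law, where $s_*=\min(h^2,\sqrt{Nh})$. All constants are independent of $N$ and $h$. The results are compared with the exponents, crash threshold and crossover time reported for Korean bond futures.

*Keywords*: Herd behavior; Returns; Crashes; Gaussian crossover

## 1. INTRODUCTION

Several microscopic models explain fat-tailed returns by groups of agents who act together. The best known are the percolation model of Cont and Bouchaud$^{1}$ and the dynamical herding model of Eguíluz and Zimmermann.$^{2}$ Simulations of the latter show a power law, an excess of crashes at strong herding, and a crossover to Gaussian returns at long lags. Kim, Yoon and Kim$^{3}$ applied this model to Korean treasury bond futures. They reported return exponents $3.6$ and $2.9$, a critical herding parameter $h^*=2.33$, and a crossover near $\Delta t=360$ at $h=9$.

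D'Hulst and Rodgers$^{4}$ solved the mean-field equations, which give the exponent $3/2$ with an exponential cutoff. Finite-size effects were examined by Xie *et al.*$^{5}$ and Fagan *et al.*$^{6}$ In continuous time the model is the mean-field forest fire, whose large-$N$ limit on bounded time intervals was found by Ráth and Tóth.$^{7}$ Crane, Ráth and Yeo$^{8}$ described its graph through the ages of the vertices. For the simpler frozen percolation model, Ráth$^{9}$ conjectured that a typical destroyed cluster has size $\min(h^2,\sqrt{Nh})$, in our notation. Ráth, Szőke and Yeo$^{10}$ recently obtained scaling limits for that model when $1\ll h\ll N^{1/3}(\ln N)^{-4/3}$. These works do not give the stationary probability of a large crash or the crossover time in a finite market.

Here both quantities are determined by bounds that hold simultaneously for all $N$ and all $1\le h\le N$. Section 2 treats the clusters, then the crashes, and then the normalized returns. Section 3 compares the results with Ref. 3.

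## 2. FINANCIAL CRASHES AND NORMALIZED RETURNS

### The model and the results

There are $N\ge2$ agents, joined by links into clusters. At each step an agent is selected uniformly.

- With probability $a$, its cluster $\mathcal C$ buys or sells with equal probabilities. The return is $R=\pm|\mathcal C|$, and all links in $\mathcal C$ are erased.
- Otherwise $R=0$, and the agent is linked to a second uniform agent. Nothing happens if the two coincide.

The herding parameter is $h=(1-a)/a$, and we assume $1\le h\le N$. Unless stated otherwise the market is stationary. Let $S$ be the size of the cluster of a uniform agent. Its law is that of $|R|$ given a trade.

The letters $c,C$ denote positive absolute constants that may change between occurrences, and $\asymp$ means equality up to such factors. Put

$$s_*=\min(h^2,\sqrt{Nh}),\qquad \delta=\frac h{s_*},\qquad p(s)=\frac1{\sqrt s}+\sqrt{\frac hN},\qquad g(s)=\frac s{h^2}+\frac{s^2}{Nh}.$$

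Then $\delta=\max(1/h,\sqrt{h/N})$, and

$$h\le s_*\le\delta N,\qquad \delta\ge N^{-1/3},\qquad p(s_*)\asymp\delta,\qquad 1\le g(s_*)\le2,\qquad s/s_*\le1+g(s).$$

**Theorem 1.** *For $1\le s\le N/2$,*

$$c\,p(s)\,e^{-Cg(s)}\le P(S\ge s)\le C\,p(s)\,e^{-cg(s)}.$$

*The upper bound holds for all $s\ge1$.*

For $n$ successive returns let $X_n=\sum R_\ell$ and $V_n=\sum R_\ell^2$. The return normalized by realized volatility$^{11}$ is $Y_n=X_n/\sqrt{V_n}$, taken to be a fair sign if $V_n=0$. For a standard Gaussian $Z$, define the Zolotarev distance

$$d_n=\sup\{|Ef(Y_n)-Ef(Z)|:\ f\in C^4,\ |f''''|\le1\}.$$

**Theorem 2.** *For all $n\ge1$,*

$$d_n\asymp 3-EY_n^4\asymp\min(1,s_*/n).$$

*The Kolmogorov distance between $Y_n$ and $Z$ is at most $C\sqrt{s_*/n}$. Along any sequence of parameters $(N,h,n)$, $Y_n$ converges in law to $Z$ if and only if $n/s_*\to\infty$.*

### Distribution of clusters

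Let the steps occur at Poisson rate $N(\frac12+\lambda)$, with $\lambda=1/(2h)$. This leaves the stationary law unchanged. Each pair then receives links at rate $1/N$, and each agent triggers a trade at rate $\lambda$. Write $\langle\cdot\rangle$ for an average over agents, and $u(s)$ for the fraction of agents in clusters of size at least $s$.

**Lemma 1.** *In the stationary state, $ES=N(h+1)/(N+h)$ and $Eu(s)^2\le Cp(s)^2$. From any initial configuration, the time averages over $[0,4]$ satisfy $h/4\le ES\le3h$ and $Eu(s)^2\le Cp(s)^2$.*

*Proof.* For $0\le z<1$ let $U=\langle1-z^S\rangle$ and

$$B=\frac1N\sum_{\mathcal C}\big(z^{|\mathcal C|}-1+|\mathcal C|(1-z)\big)\in[0,1-z].$$

Merging clusters of sizes $s,s'$ raises $NB$ by $(1-z^s)(1-z^{s'})$, and a trade deletes one summand. The drift of $B$ is therefore

$$\tfrac12U^2+\lambda U-\lambda(1-z)\langle S\rangle-\frac1{2N}\langle S(1-z^S)^2\rangle .$$

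Its mean vanishes in the stationary state. Its mean averaged over $[0,4]$ is always at most $(1-z)/4$ in absolute value. Taking $z=0$ gives the claims on $ES$. Taking $z=e^{-1/s}$ then gives $EU^2\le C(1/s+h/N)$, and $u(s)\le2U$. ∎

The *age* $\alpha_i$ is the time since agent $i$ last took part in a trade. Set

$$M_{ij}=\min(\alpha_i,\alpha_j)/N .$$

We use the following theorem of Crane, Ráth and Yeo.$^{8}$ *Start with no links and all ages zero. Conditionally on the history of the ages up to the present, distinct pairs are linked independently, with probabilities $1-e^{-M_{ij}}$.*

The process returns to this initial state whenever a cluster of all $N$ agents trades. It therefore has a stationary version, to which the theorem applies. We write $P_\alpha,E_\alpha$ for the conditional law of the graph.

Call the ages *$L$-regular* if $\langle(\alpha-L)_+\rangle\le\frac14$.

**Lemma 2.** *There is an absolute $L_0\ge1$ such that the ages fail to be $L_0$-regular with probability at most $Ce^{-cN/h}$.*

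*Proof.* For $q\in(0,1]$ there is a time $t_q$ with the following property. With probability at least $1-e^{-N}$, the links created in time $t_q$ give every set of at least $qN$ agents a connected subset of at least $qN/2$ agents. Indeed, a set without such a subset splits into two unlinked parts of size at least $qN/4$. The probability that two such parts exist is at most $3^Ne^{-q^2Nt_q/16}$.

Take $q$ small and $L_0=t_q+1$, and let $O$ be the set of agents older than $L_0$ at time $0$. Suppose $|O|\ge qN$ and the above event occurs on $[-L_0,-1]$. Then some cluster at time $-1$ has at least $qN/2$ agents, none of whom triggers a trade during $[-1,0]$. Hence

$$P(|O|\ge qN)\le e^{-N}+(2/q)e^{-\lambda qN/2}.$$

For a fixed set $A$ with $|A|<qN$ and $i\in A$, let $T_i$ be the time from $-L_0$ back to the last creation of a link between $i$ and $A^c$. These times are independent exponentials of rate at least $\frac12$, so

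$$P\Big(\sum_{i\in A}T_i>N/4\Big)\le2^{|A|}e^{-N/16}.$$

If $O=A$, then $\alpha_i-L_0\le T_i$. Otherwise that link would have drawn $i$ into a trade of its partner after time $-L_0$. Summing over $A$ gives at most $(2e/q)^{qN}e^{-N/16}$, which is below $e^{-N/32}$ for small $q$. ∎

Lowering ages preserves $L$-regularity, and adding $t$ to all ages turns it into $(L+t)$-regularity. Lemmas 3–5 concern $L$-regular ages, with constants depending only on $L$. We use them only with $L\le L_0+12$, and then simply say *regular*.

Let $\mu$ be the largest eigenvalue of $M$, and $\psi\ge0$ its eigenvector with $\max\psi_i=1$. Put $b_i=\min(\alpha_i,1)$. The use of this eigenvalue to measure criticality follows Refs. 8 and 12.

**Lemma 3.** *For regular ages with $\mu\ge\frac12$,*

$$cb_i\le\psi_i\le2b_i,\qquad \langle b^2\rangle\ge c,\qquad \sum_jM_{ij}\le(L+1)b_i,\qquad \mu\le L+1 .$$

*Adding $t$ to all ages raises $\mu$ by between $ct$ and $t$. Resetting the ages in a set $\mathcal C$ to zero lowers $\mu$ by at most $C|\mathcal C|/N$. If $\mu\ge\frac34$, it lowers $\mu$ by at least $c\sum_{i\in\mathcal C}b_i^2/N$.*

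*Proof.* Row sums are at most $\min(\alpha_i,\langle\alpha\rangle)\le(L+1)b_i$, which also bounds $\mu$. From $\mu\psi_i\le\alpha_i$ we get $\psi_i\le2b_i$. At an agent with $\psi_i=1$,

$$\tfrac12\le\mu\le\langle\alpha\psi\rangle\le L\langle b\psi\rangle+\tfrac14 .$$

Thus $\langle b\psi\rangle\ge c$ and $\langle b^2\rangle\ge c$. Since $M_{ij}\ge b_ib_j/N$, also $\psi_i\ge cb_i$.

Adding $t$ to the ages adds $t/N$ to each entry of $M$. The increase of $\mu$ therefore lies between $t\langle\psi\rangle^2/\langle\psi^2\rangle$ and $t$.

Let $\mu',\psi'$ refer to the ages after the reset. The trial vector $\psi1_{\mathcal C^c}$ gives $\mu'\ge\mu(1-2|\mathcal C|/\|\psi\|_2^2)$. The last claim is immediate if $\mu'<\frac12$. Otherwise $M\psi'=\mu'\psi'$ off $\mathcal C$, while $(M\psi')_i\ge b_i\langle b\psi'\rangle\ge cb_i$ on $\mathcal C$. From $\|M\psi'\|_2\le\mu\|\psi'\|_2$ we obtain $(\mu^2-\mu'^2)N\ge c\sum_{\mathcal C}b_i^2$. ∎

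For the cluster $\mathcal C$ of a uniform agent, define $Q(x)=E_\alpha[1-\exp(-x\sum_{i\in\mathcal C}b_i^2)]$.

**Lemma 4.** *There are constants $K_1\ge1$ and $\kappa\in(0,1]$ such that the following hold for regular ages.*

*(a) If $\mu\le1-y$ with $0<y\le\frac12$, then $E_\alpha e^{cy^2S}\le1+Cy$. In particular $E_\alpha S\le C/y$.*

*(b) If $\mu\le1+\theta$ with $\theta\ge0$, then $P_\alpha(S\ge s)\le C(s^{-1/2}+N^{-1/3}+\theta)$ for all $s\ge1$. For $s\ge K_1\theta N$,*

$$P_\alpha(S\ge s)\le C(s^{-1/2}+N^{-1/3})e^{-cs^3/N^2}.$$

*(c) If $\mu\ge\frac12$, $0<x\le q\le\frac12$ and $q(1+3q-\mu)\le\kappa x$, then $Q(x)\ge cq\min(1,xqN)$.*

*Proof.* In (a) and (b) we may assume $\mu\ge\frac12$. This is achieved by adding at most $\frac12$ to all ages, which only enlarges clusters.

We use an exploration martingale, as is standard for random graphs.$^{13}$ Let $D$ be the union of the clusters meeting a set $A$. Starting from $A$, examine the discovered agents one at a time and reveal their links to undiscovered agents. Give a newly discovered agent $j$ the weight $r\psi_j+r^2$, where $0<r\le1$.

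When $i$ is examined, let $w$ be the sum of $\psi_j^2$ over examined agents, including $i$. By Lemma 3, the conditional exponential moment of the new weight is at most

$$\exp\Big[\sum_{j\text{ undiscovered}}M_{ij}(e^{r\psi_j+r^2}-1)\Big]\le\exp\Big[r\psi_i\Big(\mu-\frac{w}{4N}\Big)+Cr^2\psi_i\Big].$$

Put $m=|D|$ and $T=\sum_D\psi_i$. Let $T_k$ be the sum of $\psi$ over the first $k$ examined agents. Cauchy–Schwarz gives $w_k\ge T_k^2/m$, so $\sum_k(T_k-T_{k-1})w_k\ge T^3/(3m)$. The resulting supermartingale yields

$$E_\alpha\exp\Big[r^2m+r(1-\mu)T-Cr^2T+\frac{rT^3}{12mN}\Big]\le e^{2r|A|}.\tag{1}$$

A single starting agent and $r=cy$ give (a).

For (b), put each agent in $A$ independently with probability $1-e^{-x}$, and take $\max(\theta,\sqrt x)\le r\le1$. The negative terms in (1) total at most $C'r^2T$. If $T\le m/(2C')$, they are at most $r^2m/2$. If $T>m/(2C')$ and $m\ge K_1rN$ with $K_1$ large, the cubic term cancels them. So the exponent is at least $K_1r^3N/2$ whenever $m\ge K_1rN$. As $Ee^{2r|A|}\le e^{7r^3N}$, taking $K_1\ge16$ gives

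$$P_\alpha(|D|\ge K_1rN)\le e^{-r^3N}\qquad\text{for all }r\ge\max(\theta,\sqrt x).\tag{2}$$

The case $r>1$ is trivial.

If $xs\ge1$, a cluster of size at least $s$ meets $A$ with probability at least $\frac12$. Hence $P_\alpha(S\ge s)\le2E_\alpha[|D|/N;\,|D|\ge s]$. Taking $x=1/s$ and integrating (2) proves the first bound.

For the second, put $r=s/(K_1N)\ge\theta$. If $r^3N\le1$, the first bound suffices. Otherwise $x=r^2$ gives $Cre^{-r^3N}\le CN^{-1/3}e^{-r^3N/2}$.

For (c), mark each agent $i$ independently with probability $1-e^{-xb_i^2}$. Let $D$ be the union of the marked clusters, so that $Q(x)=E_\alpha|D|/N$. Put $y_i=xb_i^2+\sum_{j\in D}M_{ij}$. For every fixed set $A$,

$$E_\alpha\big[1_{\{A\cap D=\emptyset\}}e^{\sum_Ay_i}\big]=1 .$$

This is an identity of Wald type, familiar from epidemics.$^{14}$ To prove it, first construct the union $D'$ of the marked clusters in the graph with $A$ deleted. Given $D'$, the event $A\cap D=\emptyset$ has probability $e^{-\sum_Ay_i(D')}$, and on it $D=D'$.

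Average the identity over $A$, including each $i$ independently with probability $q\psi_i$. This gives

$$1=E_\alpha\prod_{i\in D}(1-q\psi_i)\prod_{i\notin D}(1-q\psi_i+q\psi_ie^{y_i})\ge E_\alpha e^{qG},$$

where

$$G=\sum_{i\notin D}\psi_iy_i-(1+q)\sum_{i\in D}\psi_i=x\sum_i\psi_ib_i^2-\sum_{i\in D}\psi_i(1+q+y_i-\mu).$$

The first sum on the right is at least $c_1xN$. Let $H=\sum_D\alpha_i$. If $H\le qN$, then $y_i\le2q$ and $\sum_D\psi_i\le2qN$, so $G\ge c_1xN/2$ provided $\kappa\le c_1/4$. Thus $P_\alpha(H\le qN)\le e^{-c_1xqN/2}$, and

$$\bar H:=E_\alpha H/N\ge cq\min(1,xqN).$$

An agent in $D$ is either marked or linked to an agent that reaches a mark without using it. Therefore $P_\alpha(i\in D)\le x+\bar H$. Regularity now gives $\bar H\le LQ(x)+(x+\bar H)/4$. Since $Q(x)\ge\langle1-e^{-xb^2}\rangle\ge cx$, we conclude that $\bar H\le CQ(x)$. ∎

Summing the first bound in (b) gives, for $\mu\le1+\theta$,

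$$E_\alpha[S;S<s]\le Cs\,(s^{-1/2}+N^{-1/3}+\theta).\tag{3}$$

**Lemma 5.** *Put $q_s=s^{-1/2}+s/N$. There are constants $\eta\le\frac14$ and $K_2\ge2K\ge2$ such that regular ages satisfy $P_\alpha(s\le S\le K_2s)\ge cq_s$ for $s\ge1$ in each of the following cases:*

*(a) $s\le\eta N^{2/3}$ and $|\mu-1|\le\eta s^{-1/2}$;*

*(b) $\eta N^{2/3}\le s\le N/K_2$ and $Ks/N\le\mu-1\le2Ks/N$.*

*The bound $P_\alpha(S\ge s)\ge cq_s$ also holds for all larger $\mu$.*

*Proof.* We have

$$P_\alpha(s\le S\le K_2s)\ge Q(x)-xE_\alpha[S;S<s]-P_\alpha(S>K_2s).$$

In (a) take $q=\gamma s^{-1/2}$, $x=4q^2/\kappa$ and $\eta\le\gamma^2$, with $\gamma$ small. By Lemma 4 and (3), the right side is at least

$$\big[c\gamma-C\gamma^2-C(K_2^{-1/2}+\sqrt\eta)\big]s^{-1/2}.$$

Choose $\gamma$ small, then $\eta$ small and $K_2$ large.

In (b) take $x=\gamma/s$ and $q=Ks/(3N)$, with $K$ large in terms of $\gamma,\eta$, and $K_2\ge2KK_1$. Then $x\le q\le\frac12$ and $xqN\ge1$. The right side is at least

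$$\big[c-C\gamma-Ce^{-cK_2^3\eta^3}\big]Ks/N .$$

Choose $\gamma$ small, then $K$ and $K_2$ large.

The last claim follows by scaling all ages down. ∎

### Distribution of returns and crashes

The next step shows that trading holds $\mu$ near $1$. A Lyapunov argument with this purpose is used for frozen percolation in Ref. 10. All drifts and compensators of functions of the ages are taken with respect to the history of the ages.

**Lemma 6.** *For $0<y\le2$ and some absolute $c_0>0$,*

$$P(\mu\ge1+y)\le Ce^{-cy^2N/h},\qquad P(\mu\ge1-c_0/h)\le Ce^{-cN/h^3}.$$

*Proof.* Let $F=\exp[\xi\min(\mu,L_0+2)]$, with $\xi=\gamma\lambda dN$, $0<d\le\frac12$ and $\gamma$ small. Between trades $F$ grows at rate at most $\xi F$, and trades never increase it. For $L_0$-regular ages with $\mu\ge\frac34$, Lemma 3 shows that trades contribute at most $-\lambda NQ(x)F$ to its drift, where $x=c_2\gamma\lambda d$.

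Suppose that $Q(x)\ge2\gamma d$ for all such ages with $\mu\ge v$, where $v\ge\frac34$. The mean drift is zero, so

$$E[F;\ L_0\text{-regular},\ \mu\ge v]\le e^{\xi v}+e^{\xi(L_0+2)}P(\text{not }L_0\text{-regular}).$$

For small $\gamma$ the last term is at most $C$, by Lemma 2. Hence, for $y'>0$,

$$P(\mu\ge v+y')\le Ce^{-\xi y'}+Ce^{-cN/h}.$$

For the first claim take $d=q=y'=y/4$ and $v=1+3d$. Lemma 4(c) verifies the supposition when $\gamma$ is small and $\lambda d^2N$ is large. For bounded $\lambda d^2N$ the claim is trivial.

For the second take $d=\lambda$, $4q^2=\kappa x$, $v=1-q$ and $y'=q/2$. Now $q\asymp\sqrt\gamma\,\lambda$, so Lemma 4(c) verifies the supposition when $\gamma$ is small and $\lambda^3N$ is large. For bounded $\lambda^3N$ the claim is trivial. ∎

*Proof of the upper bound in Theorem 1.* For $s\le s_*$, Lemma 1 suffices. Let $s_*\le s\le N$. For any event $\mathcal B$ determined by the ages, Cauchy–Schwarz and Lemma 1 give

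$$P(S\ge s,\ \mathcal B)\le Cp(s)P(\mathcal B)^{1/2}.$$

If $s\le N/h$, then $s_*=h^2$ and $g(s)\le2s/h^2\le2N/h^3$. Let $\mathcal B$ be the event that the ages are not $L_0$-regular or $\mu>1-c_0/h$. Off $\mathcal B$, apply Markov's inequality to $e^{cy^2S}-1$ in Lemma 4(a), with $y\asymp1/h$.

If $s>N/h$, then $g(s)\le2s^2/(Nh)\le2s^3/N^2$. Let $\mathcal B$ be the event that the ages are not $L_0$-regular or $\mu>1+s/(K_1N)$. Off $\mathcal B$, apply Lemma 4(b).

In both cases $P(\mathcal B)\le Ce^{-cg(s)}$, and $P_\alpha(S\ge s)\le C\delta e^{-cg(s)}$ off $\mathcal B$. Finally, $\delta\le Cp(s)\sqrt{1+g(s)}$, and the square root is absorbed by the exponential. ∎

In particular,

$$ES^2\le Chs_*,\qquad ES^4\le Chs_*^3.\tag{4}$$

For $\frac34\le v\le2$, let $\tau_v$ be the least $t\ge0$ such that adding $t$ to all ages makes $\mu\ge v$. Then $\tau_v\le2$. Between trades, $\tau_v$ decreases at unit rate as long as $\mu<v$.

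**Lemma 7.** *For regular ages, a trade of size $S$ raises $\tau_v$ by at most $CS/N$. There is a constant $K_3\ge1$ such that $E\tau_{1-K_3/h}\le Cs_*/N$ whenever $h\ge4K_3$.*

*Proof.* Add the old value of $\tau_v$ to the ages after the trade. By Lemma 3 the resulting eigenvalue is at least $v-CS/N$. If $CS/N\le\frac14$, a further time of order $S/N$ restores $v$. Otherwise use $\tau_v\le2$.

Write $\tau=\tau_{1-K_3/h}$. For $L_0$-regular ages the drift of $\tau^2$ is at most

$$-2\tau+C\lambda\tau E_\alpha S+C\lambda E_\alpha S^2/N .$$

If $\tau>0$, Lemma 4(a) gives $E_\alpha S\le Ch/K_3$. For large $K_3$ the second term is therefore at most $\tau$. For other ages the drift is at most $-2\tau+4\lambda N$. Taking means and using (4) and Lemma 2,

$$E\tau\le Cs_*/N+C(N/h)e^{-cN/h}\le Cs_*/N.\qquad∎$$

*Proof of the lower bound in Theorem 1.* With probability at least $\frac12$, the links created in the time $t_1$ of Lemma 2 connect half of the agents. Independently, no trade occurs in this time with probability $e^{-\lambda Nt_1}$. Thus $P(S\ge N/2)\ge ce^{-CN/h}$. This settles the cases $s\ge N/K_2$ and $N/h$ bounded, so assume that $N/h$ is large.

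With probability at least $\frac12$, the ages are $L_0$-regular and

$$\mu\le1+Cs_*/N,\qquad \tau_1\le C\delta .\tag{5}$$

For the first inequality, use the second bound of Lemma 6 when $N/h^3$ is large. Otherwise $s_*/N\asymp\sqrt{h/N}$, and the first bound applies. The second inequality follows from Lemmas 7 and 3, and is trivial if $h<4K_3$.

Lemma 5 supplies an interval $I_s\subset[1+cq_s,1+Cq_s]$ of length at least $cq_s$, such that $\mu\in I_s$ implies $P_\alpha(s\le S\le K_2s)\ge cq_s$.

Suppose first that $q_s\ge K_4s_*/N$, with $K_4$ large. On the event (5), $\mu$ lies to the left of $I_s$. By Lemma 3, the eigenvalue for the ages $\alpha+t$ crosses $I_s$ before time $t_0=C(\delta+q_s)$. It spends a time at least $cq_s$ there.

Add to the graph at time $0$ all links created in $[0,t]$, ignoring trades. The result has conditional law $P_{\alpha+t}$. A cluster of this graph is a true cluster at time $t$ if none of its agents triggers a trade. By stationarity,

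$$P(S\ge s)\ge e^{-\lambda tK_2s}\,E\,P_{\alpha+t}(s\le S\le K_2s).$$

Averaging over $0\le t\le t_0$ yields

$$P(S\ge s)\ge\frac{cq_s^2}{\delta+q_s}\,e^{-C\lambda(\delta+q_s)s}.$$

We have $p(s)\le\delta+q_s$ and $\lambda(\delta+q_s)s\le C(1+g(s))$. Also $\delta/q_s\le\max(1,\sqrt{g(s)})$, because either $\delta=s_*/N\le q_s$ or $\delta=1/h$. The required bound follows.

If instead $q_s<K_4s_*/N$, then $s<K_4s_*$ and $p(s)\le C\delta$. The case just proved gives $P(S\ge s)\ge P(S\ge K_4s_*)\ge c\delta$. ∎

### Distribution of normalized returns

The main point is that realized volatility is rarely small, although successive trade sizes are dependent.

**Lemma 8.** *$P(V_n<cns_*)\le Cs_*/n$.*

*Proof.* Let $V(t)$ be the sum of squared returns up to continuous time $t$. At most $n$ steps occur by time $n/(2N)$, except with probability $e^{-cn}$. It therefore suffices to prove

$$P\big(V(t)<cNts_*\big)\le\frac{Cs_*}{Nt}.\tag{6}$$

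Call a trade *large* if its size is at least $k=\gamma s_*$, with $\gamma$ a small constant.

*Short times, $t\le8$.* If $h$ is bounded, (6) follows by counting trades. If $N/h$ is bounded, it is trivial. So assume that $\delta$ is small. Put

$$v=1-K_3/h\quad\text{if }h\le N^{1/3},\qquad v=1+K\delta\quad\text{otherwise}.$$

Apply Lemma 5 with $s=(\eta h/K_3)^2$ in the first case and $s=s_*$ in the second. For regular ages and small $\gamma$, it gives

$$\mu\ge v\ \Longrightarrow\ P_\alpha(S\ge k)\ge c\delta .\tag{7}$$

By Lemmas 7 and 3, $E[\tau_v;\,L_0\text{-regular}]\le Cs_*/N$. In the second case this uses $\delta=s_*/N$. Outside probability $Cs_*/(Nt)$, the initial ages are therefore $L_0$-regular with $\tau_v\le t/8$. They then stay regular on $[0,t]$.

Let $J$ be the time spent with $\mu<v$. Since $\tau_v$ is nonnegative, $J$ is at most $t/8$ plus the sum of its upward jumps.

A small trade can raise $\tau_v$ only if $\mu<v+Ck/N\le1+C\delta$. In such states (3) gives $E_\alpha[S;S<k]\le C\sqrt\gamma\,h$. The total size of these trades thus has compensator at most $C\sqrt\gamma\,Nt$, and its martingale part has variance at most $Ck\sqrt\gamma\,Nt$. Fix $\gamma$ small. By Chebyshev's inequality and Lemma 7, these trades contribute at most $t/8$ to the jumps, outside probability $Cs_*/(Nt)$.

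If large trades contribute at least $t/4$, their total size is at least $cNt$, and $V(t)\ge ckNt$.

Otherwise $J\le t/2$. By (7), the number $\Pi$ of large trades then has compensator $\Lambda\ge c\lambda N\delta t\asymp Nt/s_*$. Since $e^{-\Pi+\Lambda/2}$ is a supermartingale, $\Pi\ge cNt/s_*$ outside probability $e^{-cNt/s_*}$. Then $V(t)\ge k^2\Pi\ge cNts_*$. This proves (6) for $t\le8$.

*Long times, $t>8$.* Start from any configuration. For small $\gamma$, Lemma 1 gives the following bound, averaged over $[0,4]$:

$$E[S;S\ge k]\ge\frac h4-C\sum_{j<k}p(j)\ge\frac h8 .$$

So the expected total size of large trades in $[0,4]$ is at least $N/4$.

A trade of size $S$ raises the number of clusters by $S-1$, and a link lowers it by at most one. The total size of all trades is therefore at most $N$ plus the number of steps, and has second moment at most $CN^2$. By the Paley–Zygmund inequality, $V(4)\ge cNs_*$ with probability at least some $c_3\in(0,1)$.

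Take $2r$ successive blocks of length $4$, where $r=\lfloor t/8\rfloor$. Call a block *rich* if it adds at least $cNs_*$ to $V$. Each block is rich with conditional probability at least $c_3$, given the past. By the short-time bound, it fails to be rich with unconditional probability at most $Cs_*/N$.

Suppose that fewer than $c_3r/2$ blocks are rich. Then one of the first $r$ blocks is not rich, and the last $r$ contain fewer than $c_3r/2$ rich ones. This has probability at most $r\cdot C(s_*/N)\cdot e^{-cr}\le Cs_*/(Nt)$, which proves (6). ∎

*Proof of Theorem 2.* Put $\omega=\sum R_\ell^4/V_n^2$, with $\omega=1$ if $V_n=0$. Given the trade sizes, the signs are independent and fair. Hence $3-EY_n^4=2E\omega$.

Replacing the signs one at a time by Gaussians, with a fourth-order Taylor expansion, gives $d_n\le E\omega/6$. The function $f(y)=y^4/24$ gives $d_n\ge E\omega/12$. The Berry–Esseen theorem, applied conditionally, bounds the Kolmogorov distance by $CE\sqrt\omega$. Since $EY_n^6\le15$, convergence in law to $Z$ forces $E\omega\to0$. It remains to show that $E\omega\asymp\min(1,s_*/n)$.

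For the upper bound, $\omega\le1$. By Lemma 8 and (4), with $a\asymp1/h$,

$$E\omega\le\frac{Cs_*}n+\frac{na\,ES^4}{(cns_*)^2}\le\frac{Cs_*}n .$$

For the lower bound, let $1\le k\le k_*:=\max(1,s_*/2)$. Let $\Pi_k$ count the trades of size at least $k$ in the $n$ steps, and put $\rho=nap(k)$. Theorem 1 gives $E\Pi_k\asymp\rho$. The conditional probability of such a trade at a step is $au(k)$. Splitting $\Pi_k$ into its compensator and a martingale, and using Lemma 1, gives $E\Pi_k^2\le C(\rho+\rho^2)$. Thus

$$P(\Pi_k\ge c\rho)\ge c\min(1,\rho).$$

There are three cases.

- If $n\ge s_*$, take $k=k_*$, so that $\rho\asymp n/s_*$. By (4), $EV_n\le C\rho k^2$. With probability at least $c$, both $\Pi_k\ge c\rho$ and $V_n\le C\rho k^2$ hold. Then $\omega\ge c/\rho$.

- If $h<n<s_*$, then $\rho\ge\frac12$ at $k=1$ and $\rho\le C$ at $k=k_*$. Choose $k$ with $\rho\asymp1$. Theorem 1 gives $E\sum\min(1,R_\ell^2/k^2)\le C$. With probability at least $c$, this sum is at most $C$ and $\Pi_k\ge1$. Then $V_n\le C\max R_\ell^2$, so $\omega\ge c$.

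- If $n\le h$, no trade occurs with probability at least $1/e$, and then $\omega=1$. ∎

## 3. CONCLUSIONS

We have obtained matching bounds for the tail of returns and for their approach to the Gaussian law, uniformly over $1\le h\le N$. The scale $s_*$ is the one conjectured by Ráth for frozen percolation.$^{9}$ The new content is the whole tail, up to trades of half the market, and the sharp order of the crossover. These bear on all three findings of Ref. 3.

**Crashes.** A crash involving a fixed fraction $x\le\frac12$ of the agents has probability $\exp[-\Theta(N/h)]$ per trade when $N/h\to\infty$. The excess over the mean-field power law satisfies

$$\sup_s\sqrt s\,P(S\ge s)\asymp1+(h^3/N)^{1/4}.$$

It diverges exactly when $h/N^{1/3}\to\infty$. No fixed value, such as $h^*=2.33$, is a threshold for this divergence.

**Exponents.** If $rs\le\min(s_*,N/2)$ with $r\ge1$, Theorem 1 gives $P(S\ge rs)/P(S\ge s)\ge cr^{-1/2}$. For $s\ge s_*$ this ratio decays exponentially in $r$. A tail $s^{1-\beta}$ with $\beta>3/2$ can therefore hold within a fixed factor only on subintervals of $[1,N/2]$ with bounded endpoint ratio, whatever $N$ and $h$ are. The exponents $3.6$ and $2.9$ cannot be scaling exponents of the model.

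**Crossover.** The crossover takes of order $h^2$ steps for $h\le N^{1/3}$, and of order $\sqrt{Nh}$ steps above it. This replaces a single observed lag by a law in $N$ and $h$. Our constants are not explicit and market ticks need not be model steps, so the value $360$ itself is not derived.

Reference 3 normalizes by the long-run volatility $\sigma_n=(EV_n)^{1/2}$, whereas Theorem 2 uses the realized one. For $X_n/\sigma_n$ our results give two statements. Its kurtosis is at least $naES^4/\sigma_n^4\ge cs_*/n$, by Theorem 1. Its law is within Kolmogorov distance $C\sqrt{s_*/n}$ of the Gaussian mixture $Z\sqrt{V_n}/\sigma_n$, by the conditional Berry–Esseen bound.

We have not proved that $V_n/\sigma_n^2\to1$ whenever $n/s_*\to\infty$, which would reduce this mixture to a single Gaussian. That question, and the exact constants in the exponent of Theorem 1, are left for future work.
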